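\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbK}{\mathbb K}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant splittings for Poisson--Lie groups]{A note on equivariant splittings for actions of Poisson--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D17}
\keywords{Poisson manifolds; Poisson--Lie groups; Splitting theorem; Normal forms}

\begin{abstract}
We extend the equivariant splitting theorem for Poisson structures to Poisson actions of arbitrary Poisson--Lie groups with a fixed point. The group need not be compact, the action need not preserve the Poisson structure, and no momentum map is assumed. A linearizable action splits as a twisted product of the symplectic leaf and a transversal if and only if the tangent space to the leaf has an invariant complement. In particular, Poisson actions of compact Poisson--Lie groups always split. As a consequence, the local classification of such actions reduces to that of their transverse parts.
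\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to find out when Weinstein's splitting \cite{weinstein} can be made compatible with a Poisson action of a Poisson--Lie group. Near a point $p$ where it has rank $2k$, a Poisson structure $\Pi$ on a manifold $P$ takes the form
\begin{equation}\label{eq:split}
\Pi=\sum_{i=1}^k \dd{x_i}\wedge\dd{y_i}+\sum_{i,j}f_{ij}(z)\dd{z_i}\wedge\dd{z_j},\qquad f_{ij}(0)=0,
\end{equation}
in suitable coordinates. Thus $P$ is locally the product of the symplectic leaf $S$ through $p$ and a transversal $N$. If a group $G$ acts on $P$ and fixes $p$, one would like to rebuild the action from its restrictions to $S$ and $N$.

When $G$ is compact and preserves $\Pi$, Miranda and Zung \cite{mz} proved that the action can be made linear and diagonal in the coordinates \eqref{eq:split}, provided that $\Pi$ satisfies a tameness condition. This condition was removed by Miranda, Monnier and Zung \cite{mmz} for Hamiltonian actions of compact semisimple groups, and by Frejlich and M\u{a}rcu\c{t} \cite[Theorem 2]{fm} for all compact groups. Bursztyn, Lima and Meinrenken \cite{blm} gave another proof, based on Euler-like vector fields. Their normal form is equivariant for any group which preserves $\Pi$ and an auxiliary 1-form, and they construct an invariant such form for proper actions. For noncompact groups, Miranda obtained an analytic splitting for semisimple Lie algebras preserving $\Pi$ \cite{miranda15}, and showed that linearizable symplectic actions can be linearized in Darboux coordinates \cite{miranda25}.

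In all of these results $\Pi$ is invariant. A more general kind of symmetry is given by a \emph{Poisson--Lie group} $(G,\pi_G)$, that is, a Lie group with a Poisson structure for which the multiplication is a Poisson map. An action is called \emph{Poisson} if $G\times P\to P$ is a Poisson map \cite{lw}. For $\pi_G=0$ this says that $\Pi$ is invariant, but in general $G$ does not even map symplectic leaves to symplectic leaves. The normal forms that we know of for such actions concern Hamiltonian actions, and are obtained by using the momentum map to return to the case $\pi_G=0$; see Alekseev \cite{alekseev}, Alekseev and Meinrenken \cite{am}, and Harada, Lane and Patterson \cite{hlp}. We will assume neither a momentum map, nor compactness, nor anything about $\pi_G$.

The model has to be modified, because the diagonal action on a product of two Poisson $G$-spaces is usually not Poisson. There is a unique map $c:G\times S\to G$, defined near $G\times\{p\}$, such that $c(g,p)=g$ and the components of $c$ Poisson commute with those of the action map $G\times S\to S$. The \emph{twisted product} $S\ltimes N$ is the product Poisson manifold $S\times N$ with the action
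\begin{equation}\label{eq:twisted}
g\,(v,z)=\big(gv,\ c(g,v)\,z\big).
\end{equation}
The map $c$ depends only on the Poisson $G$-space $S$. If $\pi_G=0$ then $c(g,v)=g$ and the action is diagonal. Section 2 is devoted to this construction.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $(G,\pi_G)$ be a Poisson--Lie group with a Poisson action on $(P,\Pi)$ which fixes a point $p$. The germ $S$ of the symplectic leaf through $p$ is then $G$-invariant. Consider the following conditions on germs at $p$.
\begin{itemize}
\item[(a)] There are a $G$-invariant submanifold $N$ with $T_pP=T_pS\oplus T_pN$, and a $G$-equivariant Poisson diffeomorphism
$$S\ltimes N\longrightarrow P$$
which is the identity on $S$ and on $N$. Here $N$ carries the transverse Poisson structure.
\item[(b)] There is a $G$-equivariant retraction $P\to S$ (not assumed Poisson).
\item[(c)] $T_pS$ has a $G$-invariant complement in $T_pP$.
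\end{itemize}
If the action on $S$ is linearizable, then {\rm (a)} and {\rm (b)} are equivalent. If the action on $P$ is linearizable, then {\rm (a)}, {\rm (b)} and {\rm (c)} are equivalent. In particular, {\rm (a)} always holds when $G$ is compact.
\end{thm}

Here \emph{linearizable} means linear in some chart centered at $p$, with no condition on the Poisson structure in that chart.

\begin{remark}
i) The theorem and its proof are valid in the smooth, real analytic and holomorphic categories. The group may be disconnected or discrete. Analytic actions of connected semisimple groups are linearizable at fixed points \cite{gs,kushnirenko}, and their representations are completely reducible. So (a) holds for every analytic Poisson action of a connected semisimple Poisson--Lie group. \\
ii) For $\pi_G=0$ we obtain the exact range of validity of the normal form of \cite{mz,fm}: it holds if and only if the action is linearizable and satisfies (c) (Theorem \ref{thm:coords}). This contains the fixed point results of \cite{mz,fm,miranda15,miranda25} quoted above. The equivalence of (a) and (b) also covers actions which are not linearizable in the transverse direction. For $\pi_G\neq0$ the splitting is, to our knowledge, new even for compact groups. \\
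iii) The twist cannot be avoided (Example \ref{ex:twist}), and neither linearizability assumption can be dropped (Examples \ref{ex:leaf} and \ref{ex:cg}). In fact, a compactly generated group satisfies the splitting theorem for all of its Poisson actions if and only if it satisfies Bochner's linearization theorem (Proposition \ref{prop:sharp}).
\end{remark}

The proof of Theorem \ref{thm:main} occupies Section 3. Instead of deforming $\Pi$ and averaging, we embed $P$ and its model as Poisson transversals in one larger Poisson $G$-space, and slide one onto the other. In Section 4 we deduce a classification and normal forms in coordinates. The appendix contains the proof of Proposition \ref{prop:sharp}.

\section{Twisted products}

We fix one of the three categories, and let $\bbK$ be $\bbR$ or $\mathbb C$ accordingly. We write $X_H=\Pi^\sharp dH=\{H,\cdot\}$. Products carry the product Poisson structure, and a bar over a Poisson manifold reverses the sign of its Poisson structure.

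Since $G$ may be noncompact, $p$ need not have small invariant neighborhoods, so we use the following language.

\begin{defn}
A \emph{$G$-germ} is a germ of manifold $(P,p)$ together with a germ along $G\times\{p\}$ of a map $G\times P\to P$, $(g,x)\mapsto gx$, such that $gp=p$, $ex=x$ and $(gh)x=g(hx)$. It is a \emph{Poisson $G$-germ} if $P$ has a Poisson structure $\Pi$ for which this map is Poisson, and a \emph{symplectic $G$-germ} if moreover $\Pi$ is nondegenerate. An \emph{isomorphism} of Poisson $G$-germs is an equivariant germ of Poisson diffeomorphism.
\end{defn}

Identities involving group elements are always understood near $G\times\{p\}$, near $G\times G\times\{p\}$, and so on. Note that the symplectic form of a symplectic $G$-germ need not be invariant. Let $g_*$ and $g^*$ denote the differential of $x\mapsto gx$ and its transpose, and put $o_x(g)=gx$. The action is Poisson if and only if
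\begin{equation}\label{eq:action}
\Pi(gx)=g_*\Pi(x)+(o_x)_*\pi_G(g).
\end{equation}
Since $o_p$ is constant, the isotropy representation preserves $\Pi(p)$.

\begin{lemma}\label{lem:leaf}
In a Poisson $G$-germ $(P,p)$, the leaf $S$ through $p$ is invariant. Hence it is a symplectic $G$-germ.
\end{lemma}

\begin{proof}
Let $A$ be the action map, and choose functions $H_1,\dots,H_{2k}$ such that the $X_{H_i}(p)$ form a basis of $T_pS$. The vector fields $X_{A^*H_i}$ are tangent to the Poisson submanifold $G\times S$. Their $P$-components at $(g,p)$ are $\Pi^\sharp g^*dH_i=g_*^{-1}X_{H_i}(p)$, and so form a basis of $T_pS$. Therefore every point of $G\times S$ near $G\times\{p\}$ is reached from $G\times\{p\}$ by following their flows successively for short times. Since $A$ is Poisson, it maps these trajectories to successive trajectories of the $X_{H_i}$ starting from $p$, which stay in $S$.
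\end{proof}

Let $A:Q\to V$ be a Poisson map. We say that a map $u$ from $Q$ to some manifold \emph{commutes with $A$} if $du(X_{A^*H})=0$ for all local functions $H$ on $V$. A map $(A,u)$ to a product of Poisson manifolds is Poisson if and only if $u$ is Poisson and commutes with $A$. The next lemma is the basic step of Weinstein's proof of \eqref{eq:split}.

\begin{lemma}\label{lem:extension}
Let $A:Q\to V$ be a Poisson map to a symplectic manifold, let $0\in V$ and $Z=A^{-1}(0)$. Every map defined on an open subset of $Z$ has a unique extension, as a germ along that subset, which commutes with $A$.
\end{lemma}

\begin{proof}
In Darboux coordinates $y=(y_i)$ centered at $0$, each $\partial/\partial y_i$ is the Hamiltonian vector field of a linear function $\ell_i$. The vector fields $Y_i=X_{A^*\ell_i}$ project to $\partial/\partial y_i$, so $A$ is a submersion. They commute, because the brackets $\{A^*\ell_i,A^*\ell_j\}$ are constant. Hence $(y,z)\mapsto\exp(\sum y_iY_i)(z)$ identifies a neighborhood of $\{0\}\times Z$ in $V\times Z$ with a neighborhood of $Z$ in $Q$, and takes $\partial/\partial y_i$ to $Y_i$. Under this identification a map commutes with $A$ if and only if it does not depend on $y$.
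\end{proof}

Let now $(V,0)$ be a symplectic $G$-germ, with action map $A$. Each $g_*$ is invertible at $0$, so after shrinking the domain of $A$ we have $A^{-1}(0)=G\times\{0\}$.

\begin{defn}
The \emph{cocycle} of $V$ is the unique germ $c:G\times V\to G$ along $G\times\{0\}$ which commutes with $A$ and satisfies $c(g,0)=g$.
\end{defn}

\begin{lemma}\label{lem:cocycle}
The map $\sigma:G\times V\to V\times G$, $\sigma(g,v)=(gv,c(g,v))$, is Poisson, and
\begin{equation}\label{eq:cocycle}
c(gh,v)=c(g,hv)\,c(h,v),\qquad c(e,v)=e.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be local coordinate functions on $G$. The function $c^*\{\varphi,\psi\}$ commutes with $A$, and so does $\{c^*\varphi,c^*\psi\}$ by the Jacobi identity. Since $A$ is constant on $G\times\{0\}$, the vectors $X_{A^*H}(g,0)$ span $\{0\}\times T_0V$. Thus at $(g,0)$ the differential of $c$ is the projection onto $T_gG$, and our two functions agree on $G\times\{0\}$. By Lemma \ref{lem:extension} they are equal. So $c$, and hence $\sigma$, is Poisson.

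Now consider the following two maps from $G\times G\times V$ to $V\times G$:
$$(g,h,v)\mapsto\big(ghv,\ c(gh,v)\big),\qquad (g,h,v)\mapsto\big(ghv,\ c(g,hv)c(h,v)\big).$$
The first is obtained by multiplying and then applying $\sigma$, the second by applying $\sigma$ twice and then multiplying. Both are therefore Poisson, and their second components commute with $(g,h,v)\mapsto ghv$. These components agree for $v=0$, so they are equal by Lemma \ref{lem:extension}. Taking $g=h=e$ gives $c(e,v)=e$.
\end{proof}

\begin{defn}
If $V$ is a symplectic $G$-germ and $N$ is a Poisson $G$-germ, the \emph{twisted product} $V\ltimes N$ is the Poisson manifold $V\times N$ with the action \eqref{eq:twisted}.
\end{defn}

This is a Poisson $G$-germ. Indeed, \eqref{eq:twisted} is an action by \eqref{eq:cocycle}, and it is the composition of the Poisson maps
$$G\times V\times N\xrightarrow{\ \sigma\times{\rm id}\ }V\times G\times N\longrightarrow V\times N.$$
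The construction involves no choices, so isomorphic factors give isomorphic twisted products. If $\pi_G=0$, the projection $G\times V\to G$ commutes with $A$, and so $c(g,v)=g$.

\begin{remark}
The idea of twisting the diagonal action is not ours. It goes back to Lu's thesis \cite{lu}, where $g$ is dressed by the momentum map of one factor; see also \cite{fr}. The description above avoids the dual group, as well as any connectedness or completeness assumption.
\end{remark}

\begin{example}\label{ex:twist}
Suppose that a diagonal action on a Poisson product $P_1\times P_2$ is Poisson. The mixed component of \eqref{eq:action} gives $\big((o_{x_1})_*\otimes(o_{x_2})_*\big)\pi_G(g)=0$. Differentiating in $x_1$ and $x_2$ at the fixed point, we get $(d\rho_1\otimes d\rho_2)\pi_G(g)=0$, where $\rho_1,\rho_2$ are the isotropy representations. So if $\pi_G\ne0$ and the Lie algebra of $G$ acts faithfully on both $T_pS$ and $T_pP/T_pS$, no Weinstein splitting makes the action diagonal.

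For a concrete case, let $G=SL(2,\bbR)$, let $\xi={\rm diag}(1,-1)$, and let $\zeta$ be the elementary matrix $E_{12}$. Let $\pi_G=r^L-r^R$ be the difference of the left and right invariant bivector fields defined by $r=\xi\wedge\zeta$. Let $G$ act on $\bbR^2\times\bbR^2$, with coordinates $(x,y,z,w)$, by two copies of the standard representation, and put
$$\Pi=\dd{x}\wedge\dd{y}-\Big(x\dd{x}-y\dd{y}+z\dd{z}-w\dd{w}\Big)\wedge\Big(y\dd{x}+w\dd{z}\Big).$$
This has the form $\Pi_0-r_P$, with $\Pi_0$ invariant and $r_P$ the image of $r$ under the action. Since $[\xi,\zeta]=2\zeta$, both $\pi_G$ and $\Pi$ are Poisson. Equation \eqref{eq:action} holds because $(o_q)_*\pi_G(g)=g_*r_P(q)-r_P(gq)$. Theorem \ref{thm:main} gives a twisted splitting at the origin, while no diagonal one exists. There is no momentum map either, since at the points $(0,0,z,0)$ with $z\neq0$ the action is not tangent to the leaves.
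\end{example}

\section{Proof of the twisted splitting theorem}

We will prove a more general statement, in which the leaf is replaced by an arbitrary symplectic factor.

\begin{thm}\label{thm:general}
Let $(P,\Pi,p)$ be a Poisson $G$-germ, and $(V,\Pi_V,0)$ a symplectic $G$-germ whose action is linearizable. Let $f:(P,p)\to(V,0)$ be an equivariant germ whose differential at $p$ takes $\Pi(p)$ to $\Pi_V(0)$. Then $N=f^{-1}(0)$ is an invariant Poisson transversal, and there is an isomorphism of Poisson $G$-germs $\Phi:V\ltimes N\to P$ with $\Phi(0,z)=z$. If $V=S$ and $f$ is a retraction, then in addition $\Phi(v,p)=v$.
\end{thm}

After some preliminaries on Poisson transversals, the proof goes in three steps. First we construct a Poisson action on $\overline V$, and show that it is linearizable too. Next we use this linearization to write down a path of invariant Poisson transversals in $V\times\overline V\times P$. Finally we identify the two ends of the path with $V\ltimes N$ and $P$.

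\subsection{Preliminaries: invariant Poisson transversals} \hfill

A submanifold $C$ of a Poisson manifold $(M,\Pi_M)$ is a \emph{Poisson transversal} if
$$TM|_C=TC\oplus W,\qquad\text{where } W=\Pi_M^\sharp(TC^\circ)$$
and $TC^\circ$ is the conormal bundle. The common zero set of functions $F^1,\dots,F^r$ is a Poisson transversal wherever the matrix $(\{F^i,F^j\})$ is invertible. Along a Poisson transversal we have $\Pi_M=\Pi_C+\Pi_W$, with $\Pi_C$ in $\wedge^2TC$ and $\Pi_W$ in $\wedge^2W$, and $\Pi_C$ is a Poisson structure on $C$; see \cite[Section 2]{fm}. When $C$ is complementary to a leaf, $\Pi_C$ is the transverse Poisson structure. The decomposition shows that, for a covector $\theta$ at a point of $C$,
\begin{equation}\label{eq:induced}
\Pi_M^\sharp\theta\in TC\quad\Longrightarrow\quad\Pi_C^\sharp(\theta|_{TC})=\Pi_M^\sharp\theta .
\end{equation}

Although a Poisson action does not preserve $\Pi_M$, it does preserve $W$:

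\begin{lemma}\label{lem:invariant}
Let $(M,m)$ be a Poisson $G$-germ and $C$ an invariant Poisson transversal through $m$. Then $g_*W_x=W_{gx}$ for $x\in C$, and $(C,\Pi_C)$ is a Poisson $G$-germ.
\end{lemma}

\begin{proof}
For $x\in C$ the map $o_x$ takes values in $C$, so the last term of \eqref{eq:action} lies in $\wedge^2T_{gx}C$. Contracting \eqref{eq:action} with $\beta\in T_{gx}C^\circ$ therefore gives $\Pi_M^\sharp\beta=g_*\Pi_M^\sharp g^*\beta$. Since $g^*(T_{gx}C^\circ)=T_xC^\circ$, this proves the first claim. It follows that the $\wedge^2TC$-component of \eqref{eq:action} reads $\Pi_C(gx)=g_*\Pi_C(x)+(o_x)_*\pi_G(g)$, which is the second claim.
\end{proof}

Without the group, the next lemma is Weinstein's argument for the uniqueness of the transverse Poisson structure \cite{weinstein}. The point here is that the resulting map is automatically equivariant.

\begin{lemma}\label{lem:transport}
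Let $(M,m)$ be a Poisson $G$-germ, and $F_0,F_1:(M,m)\to(\bbK^r,0)$ two germs. For $t\in[0,1]$ put $F_t=(1-t)F_0+tF_1$ and $C_t=F_t^{-1}(0)$. Assume that the matrix $(\{F_t^i,F_t^j\}(m))$ is invertible for all $t$, and that $x\in C_t$ implies $gx\in C_t$ for $(t,g,x)$ near $[0,1]\times G\times\{m\}$. Let $W_t=\Pi_M^\sharp(TC_t^\circ)$, and call a curve $\gamma:[0,1]\to M$ near $m$ \emph{normal} if $\gamma(t)\in C_t$ and $\dot\gamma(t)\in W_t$ for all $t$.

Then each point of $C_0$ near $m$ is the origin of a unique normal curve, and $\gamma(0)\mapsto\gamma(1)$ is an isomorphism of Poisson $G$-germs $C_0\to C_1$.
\end{lemma}

\begin{proof}
Define functions $u_{i,t}$ near $m$ by the linear system
\begin{equation}\label{eq:u}
\partial_tF_t^j+\sum_iu_{i,t}\{F_t^i,F_t^j\}=0,\qquad j=1,\dots,r,
\end{equation}
and put $H_t=\sum_iu_{i,t}F_t^i$. Both $F_t^i$ and $u_{i,t}$ vanish at $m$, so $X_{H_t}(m)=0$. Hence the flow $\phi_t$ of $X_{H_t}$ is defined near $m$ for all $t\in[0,1]$, and it consists of Poisson diffeomorphisms. By \eqref{eq:u},
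$$(\partial_t+X_{H_t})F_t^j=\sum_i\{u_{i,t},F_t^j\}\,F_t^i .$$
Along each trajectory this is a linear homogeneous differential equation for the $F_t^j$, so $\phi_t(C_0)=C_t$. Consequently $\phi_1$ restricts to a Poisson diffeomorphism $C_0\to C_1$.

On $C_t$ we have $X_{H_t}=\sum_iu_{i,t}X_{F_t^i}\in W_t$, so the trajectories starting on $C_0$ are normal. Conversely, let $\gamma$ be normal and write $\dot\gamma=\sum_i\lambda_iX_{F_t^i}$. Differentiating $F_t^j(\gamma(t))=0$ shows that the $\lambda_i$ solve \eqref{eq:u}, so $\gamma$ is a trajectory of $X_{H_t}$.

By Lemma \ref{lem:invariant}, if $\gamma$ is normal then so is $t\mapsto g\gamma(t)$. Hence $\phi_1(gx)=g\phi_1(x)$ for $x\in C_0$.
\end{proof}

\subsection{First step of the proof: the conjugate action} \hfill

Let $V$ be a symplectic $G$-germ with cocycle $c$. When $\pi_G\neq0$ the given action is in general not Poisson on $\overline V$, and we replace it by another one. The map $(g,v)\mapsto(c(g,v),v)$ is the identity to first order along $G\times\{0\}$, so it is a diffeomorphism between neighborhoods of $G\times\{0\}$. Write its inverse as $(k,v)\mapsto(\bar c(k,v),v)$, and put $k*v=\bar c(k,v)\,v$. Thus
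\begin{equation}\label{eq:star}
k=c(g,v)\iff g=\bar c(k,v),\qquad\text{and in that case}\quad k*v=gv .
\end{equation}

\begin{lemma}\label{lem:conjugate}
With the action $*$, the Poisson manifold $\overline V$ is a symplectic $G$-germ, and its cocycle is $\bar c$.
\end{lemma}

\begin{proof}
Clearly $k*0=0$, $\bar c(k,0)=k$ and $e*v=v$. Given $k,l\in G$, put $h=\bar c(l,v)$ and $g=\bar c(k,hv)$. By \eqref{eq:cocycle} we have $c(gh,v)=kl$, whence
$$(kl)*v=ghv=k*(hv)=k*(l*v).$$
So $*$ is an action.

Recall that a map $Q\to Q'$ is Poisson if and only if its graph is coisotropic in $Q\times\overline{Q'}$. By Lemma \ref{lem:cocycle}, the submanifold
$$\{(g,v,w,k):\ w=gv,\ k=c(g,v)\}$$
is coisotropic in $G\times V\times\overline V\times\overline G$. It remains coisotropic when all four signs are reversed. Exchanging then the first and last factors and using \eqref{eq:star}, we see that
$$\{(k,v,w,g):\ w=k*v,\ g=\bar c(k,v)\}$$
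is coisotropic in $G\times\overline V\times V\times\overline G$. In other words, $(k,v)\mapsto(k*v,\bar c(k,v))$ is a Poisson map $G\times\overline V\to\overline V\times G$. Hence $*$ is a Poisson action on $\overline V$, and $\bar c$ commutes with it.
\end{proof}

The next proof uses two known devices. An action which commutes with an Euler-like vector field is linearizable \cite{gs}, and such a field can be produced from a 1-form through $\Pi^\sharp$ \cite{blm}. The additional observation is that $\Pi_V^\sharp$ turns forms invariant under the given action into vector fields invariant under $*$.

\begin{lemma}\label{lem:linear}
If the given action on $V$ is linearizable, then so is the action $*$.
\end{lemma}

\begin{proof}
Let $A$ be the map of the given action. Fix $(g,v)$ and $\beta\in T^*_{gv}V$, and put $k=c(g,v)$. Let $Y\in T_{(g,v)}(G\times V)$ be the image of $A^*\beta$ under the Poisson tensor of $G\times V$. The $V$-component of $Y$ is $\Pi_V^\sharp g^*\beta$. We have $dA(Y)=\Pi_V^\sharp\beta$ because $A$ is Poisson, and $dc(Y)=0$ because $c$ commutes with $A$. Differentiating the identity $A(g,v)=c(g,v)*v$ along $Y$, we obtain
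\begin{equation}\label{eq:exchange}
\Pi_V^\sharp\beta=d(k*\cdot)_v\big(\Pi_V^\sharp g^*\beta\big).
\end{equation}

Identify $V$ with a vector space on which the given action is linear. The isomorphism $J=\Pi_V^\sharp(0):V^*\to V$ is equivariant, so the 1-form $\alpha_v=J^{-1}v$ satisfies $g^*\alpha_{gv}=\alpha_v$. Put $E=\Pi_V^\sharp\alpha$. Equation \eqref{eq:exchange} with $\beta=\alpha_{gv}$ gives
\begin{equation}\label{eq:E}
E(k*v)=d(k*\cdot)_v\,E(v).
\end{equation}
Moreover $E(v)=v+O(|v|^2)$. A vector field of this form becomes $E(v)=v$ in a suitable chart, by the theorem of Poincar\'e in the analytic cases and of Sternberg \cite{sternberg} in the smooth case; see also \cite[Lemma 2.4]{blm}. In this new chart, \eqref{eq:E} says that $t^{-1}\big(k*(tv)\big)$ does not depend on $t\in(0,1]$. Letting $t\to0$ we find $k*v=d(k*\cdot)_0\,v$, which is linear in $v$.
\end{proof}

\subsection{Second step: constructing a path of Poisson transversals} \hfill

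We now place ourselves in the situation of Theorem \ref{thm:general}. From here on, $V$ is identified with a vector space by means of a chart in which the action $*$ is linear. The original action need not be linear in this chart. Let $J$ be the matrix of $\Pi_V(0)$. By hypothesis $(\{f^i,f^j\}(p))=J$, so $N=f^{-1}(0)$ is a Poisson transversal. It is invariant because $f$ is equivariant, and it is a Poisson $G$-germ by Lemma \ref{lem:invariant}.

Lemma \ref{lem:conjugate} allows us to form the Poisson $G$-germ
$$M=V\ltimes(\overline V\ltimes P),\qquad m=(0,0,p).$$
As a Poisson manifold it is $V\times\overline V\times P$. By \eqref{eq:twisted} and \eqref{eq:star}, its action is
\begin{equation}\label{eq:M}
g\,(a,b,x)=\big(k*a,\ k*b,\ \bar c(k,b)\,x\big),\qquad k=c(g,a).
\end{equation}

\begin{lemma}\label{lem:path}
The maps $F_t(a,b,x)=(b-ta,\ f(x)-b)$, with zero sets
$$C_t=\{(a,b,x):\ b=ta,\ f(x)=b\},\qquad t\in[0,1],$$
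satisfy the hypotheses of Lemma \ref{lem:transport}.
\end{lemma}

\begin{proof}
The map $F_t$ is affine in $t$ and vanishes at $m$. At $m$, the matrices of brackets of the components of $a$, of $b$ and of $f(x)$ are $J$, $-J$ and $J$ respectively, and the mixed brackets vanish. So the matrix of brackets of the components of $F_t$ at $m$ is
$$\begin{pmatrix}(t^2-1)J&J\\ J&0\end{pmatrix},$$
which is invertible for every $t$.

Let $(a,b,x)\in C_t$ and $k=c(g,a)$. Since $*$ is linear, $k*b=t\,(k*a)$. Since $f$ is equivariant, $f(\bar c(k,b)x)=\bar c(k,b)\,b=k*b$. By \eqref{eq:M}, this shows that $g(a,b,x)\in C_t$.
\end{proof}

\subsection{End of the proof} \hfill

Lemmas \ref{lem:transport} and \ref{lem:path} provide an isomorphism of Poisson $G$-germs $C_0\to C_1$. It remains to recognize these two germs.

We have $C_0=V\times\{0\}\times N$. This is a product of Poisson transversals in the three factors, so its induced structure is $\Pi_V+\Pi_N$. Since $\bar c(k,0)=k$, formula \eqref{eq:M} becomes $g(a,0,z)=(ga,0,c(g,a)z)$. Hence $C_0=V\ltimes N$.

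We have $C_1=\{(f(x),f(x),x)\}$, which we identify with $P$ by the last projection. When $a=b$ we have $\bar c(k,b)=g$ in \eqref{eq:M}, so this identification is equivariant. Given $\beta\in T_x^*P$, put $Y=\Pi^\sharp\beta$, and define $\eta\in T^*_{f(x)}V$ by $\Pi_V^\sharp\eta=df(Y)$. The covector $\theta=(\eta,-\eta,\beta)$ restricts to $\beta$ on $C_1$, and
$$\Pi_M^\sharp\theta=\big(df(Y),\ df(Y),\ Y\big)$$
is tangent to $C_1$. By \eqref{eq:induced}, $\Pi_{C_1}^\sharp\beta=Y$. Hence $C_1=P$ as a Poisson $G$-germ, and we have obtained the isomorphism $\Phi:V\ltimes N\to P$.

For $z\in N$ the constant curve $(0,0,z)$ is normal, so $\Phi(0,z)=z$. Suppose finally that $V=S$ and that $f$ is a retraction. For $v\in S$ consider the curve $\gamma(t)=(v,tv,tv)\in C_t$, whose last entry is regarded as a point of $S\subset P$. Define $\eta\in T^*_{tv}S$ by $\Pi_S^\sharp\eta=v$. The covector $(0,-\eta,f^*\eta)$ is conormal to $C_t$. Since $S$ is a Poisson submanifold and $f^*\eta$ restricts to $\eta$ on $S$, its image under $\Pi_M^\sharp$ is $(0,v,v)=\dot\gamma(t)$. So $\gamma$ is normal and $\Phi(v,p)=v$. Theorem \ref{thm:general} is proved.

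\begin{proof}[Proof of Theorem \ref{thm:main}]
The leaf is invariant by Lemma \ref{lem:leaf}. The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) always hold: the projection $S\ltimes N\to S$ is equivariant, and the kernel of the differential at $p$ of an equivariant retraction is an invariant complement to $T_pS$.

Any retraction onto $S$ takes $\Pi(p)\in\wedge^2T_pS$ to $\Pi_S(p)$. So if the action on $S$ is linearizable, Theorem \ref{thm:general} gives (b) $\Rightarrow$ (a), with $N$ the fiber of the retraction over $p$.

Assume now that the action on $P$ is linearizable and that (c) holds. Identify $P$ equivariantly with $T_pP=T_pS\oplus U$, where $U$ is invariant, and let $q$ be the linear projection onto $T_pS$. Then $q|_S$ is an equivariant local diffeomorphism, so the action on $S$ is linearizable. Moreover $(q|_S)^{-1}\circ q$ is an equivariant retraction. Hence (b) holds, and (a) holds with $N=U$.

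If $G$ is compact, the action is linearizable by Bochner's theorem \cite{bochner}, and (c) holds by complete reducibility.
\end{proof}

\section{Classification and normal forms}

We first show that the symplectic factor is determined by linear data, and that the transverse factor is unique.

\begin{thm}\label{thm:class}
Let $(P,p)$ and $(P',p')$ be Poisson $G$-germs whose actions on the leaves $S$ and $S'$ are linearizable. Let $N$ and $N'$ be the fibers over $p$ and $p'$ of equivariant retractions onto these leaves. Then $P$ and $P'$ are isomorphic if and only if the symplectic representations $T_pS$ and $T_{p'}S'$ are isomorphic and the Poisson $G$-germs $N$ and $N'$ are isomorphic.
\end{thm}

\begin{proof}
An isomorphism of the symplectic representations, composed with linearizing charts, gives an equivariant diffeomorphism $f:S'\to S$ whose differential at $p'$ is symplectic. Its fiber is a point, so Theorem \ref{thm:general} shows that $S$ and $S'$ are isomorphic symplectic $G$-germs. If also $N\cong N'$, then $P\cong S\ltimes N\cong S'\ltimes N'\cong P'$.

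Conversely, an isomorphism $P\to P'$ maps $S$ to $S'$, and its differential identifies the symplectic representations. It remains to compare the fibers of two equivariant retractions $F_0,F_1:P\to S$. In a chart of $S$ where the action is linear, each $F_t=(1-t)F_0+tF_1$ is an equivariant retraction. Its matrix of brackets at $p$ is that of $\Pi_S(p)$, which is invertible. By Lemma \ref{lem:transport} the fibers of $F_0$ and $F_1$ are isomorphic.
\end{proof}

When $P=S$, this is an equivariant Darboux theorem for arbitrary Poisson--Lie groups: a linearizable symplectic $G$-germ is determined by its symplectic isotropy representation. For $\pi_G=0$ this is the theorem of \cite{miranda25}; for compact groups compare \cite{alekseev,hlp}. In coordinates, our results read as follows.

\begin{thm}\label{thm:coords}
Let $(P,\Pi,p)$ be a Poisson $G$-germ. Assume that the action is linearizable and that $T_pS$ has an invariant complement $U$, and let $\rho$ be the representation of $G$ on $U$. Then there are coordinates $(v,z)$ centered at $p$, with $v=(x_1,y_1,\dots,x_k,y_k)$, in which $\Pi$ is given by \eqref{eq:split} and
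$$g\,(v,z)=\big(gv,\ \rho(c(g,v))\,z\big).$$
If $\pi_G=0$, they can be chosen so that the action is linear and preserves the subspaces $\{v=0\}$ and $\{z=0\}$. Conversely, coordinates with these last properties exist only if both assumptions hold.
\end{thm}

\begin{proof}
The proof of Theorem \ref{thm:main} gives $P\cong S\ltimes U$, with the linear action on $U$. Take Darboux coordinates on $S$ and linear coordinates on $U$. The Poisson structure of $U$ vanishes at the origin because $\Pi(p)$ has rank $\dim S$. If $\pi_G=0$, then $c(g,v)=g$, and $T_pS$ with its constant Poisson structure is a symplectic $G$-germ. It is isomorphic to $S$ by Theorem \ref{thm:class}, which provides Darboux coordinates in which the action on $S$ is linear. The converse is immediate.
\end{proof}

We finish by testing the hypotheses of Theorem \ref{thm:main}. In the examples $\pi_G=0$.

\begin{example}\label{ex:leaf}
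Let $G=\bbR$ and $P=\bbR^3$, with $\Pi=\dd{x}\wedge\dd{y}$ and $S=\{z=0\}$. The linear action $s(x,y,z)=(x+sz,y,z)$ preserves $\Pi$ and violates (c). So linearizability alone does not give a splitting.

Now let $s\in\bbR$ fix $z$ and rotate $(x,y)$ by the angle $s(1+z)(x^2+y^2)$. This action preserves $\Pi$, and $(x,y,z)\mapsto\sqrt{1+z}\,(x,y)$ is an equivariant retraction, so (b) holds. An invariant transversal is parametrized by the invariant function $z$, hence is fixed pointwise. If (a) held, all nearby leaves would thus be equivariantly symplectomorphic to $S$ around their centers. But on the leaf at height $z$, the period of a nonconstant orbit multiplied by the area which it encloses equals $2\pi^2/(1+z)$. So (b) does not imply (a) in general.
\end{example}

\begin{prop}\label{prop:sharp}
For a compactly generated Lie group $G$, the following are equivalent in each of the three categories.
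\begin{itemize}
\item[(i)] Every $G$-germ is linearizable.
\item[(ii)] For every Poisson--Lie structure $\pi_G$, every Poisson $G$-germ satisfies condition {\rm (a)} of Theorem \ref{thm:main}.
\item[(iii)] For $\pi_G=0$, every Poisson $G$-germ satisfies condition {\rm (a)}.
\end{itemize}
\end{prop}

\begin{example}\label{ex:cg}
Cairns and Ghys \cite[Section 8]{cg} constructed a smooth action of $SL(2,\bbR)$ on $\bbR^3$ which fixes the origin and is not linearizable there. The construction in the appendix turns it into a smooth action on $\bbR^7$, preserving a constant Poisson structure of rank $6$, which is linear on $S$ and satisfies (c) but not (b).
\end{example}

\section{Appendix}

Here we prove Proposition \ref{prop:sharp}. Since (iii) is a special case of (ii), two implications remain.

\vspace{2mm}
(i) $\Rightarrow$ (ii). By Theorem \ref{thm:main}, it is enough to show that an invariant subspace $B$ of a finite-dimensional representation has an invariant complement. Choose any complement $D$, and write the representation on $B\oplus D$ as
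$$g(u,w)=\big(\rho_1(g)u+\beta(g)w,\ \rho_2(g)w\big).$$
The formula
$$g(u,w,s)=\big(\rho_1(g)u+s\beta(g)w,\ \rho_2(g)w,\ s\big)$$
defines an action on $B\times D\times\bbK$ whose linear part is $\rho_1\oplus\rho_2\oplus1$. By (i) there is a germ $\Psi$, tangent to the identity, which intertwines this action with its linear part. Let $sTw$, with $T:D\to B$ linear, be the term of the Taylor series of the $B$-component of $\Psi$ which is bilinear in $(s,w)$. Comparing such terms in the intertwining relation gives
$$\beta(g)+T\rho_2(g)=\rho_1(g)T .$$
This says that $(u,w)\mapsto u+Tw$ is an equivariant projection onto $B$. Its kernel is the required complement.

\vspace{2mm}
(iii) $\Rightarrow$ (i). Cotangent lifts were used in \cite{miranda15} to produce nonlinearizable Hamiltonian actions. We apply them to a rescaled family of actions. Let $(\bbK^n,0)$ be a $G$-germ with isotropy representation $\rho$, and put
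$$g\cdot_sq=s^{-1}g(sq)\quad(s\neq0),\qquad g\cdot_0q=\rho(g)q .$$
This is smooth (resp.\ analytic) in $(g,q,s)$, including at $s=0$. Let $P=T^*\bbK^n\times\bbK$, with coordinates $(q,\eta,s)$ and with the canonical Poisson structure of the first factor. Let $G$ act on each level of $s$ by the cotangent lift of $\cdot_s$. At the origin this is a Poisson $G$-germ for $\pi_G=0$. The action on the leaf $S=\{s=0\}$ is linear, and the $s$-axis is fixed, so (c) holds. We show that if (b) holds, as it does under (iii), then the original action is linearizable.

Let $f:P\to S$ be an equivariant retraction, let $f_1$ be its $q$-component, and put
$$\psi_s(q)=f_1(q,0,s)-f_1(0,0,s).$$
Choose a compact symmetric neighborhood $K$ of $e$ whose interior generates $G$. For $g\in K$ and $(q,s)$ small we have $f_1(g\cdot_sq,0,s)=\rho(g)f_1(q,0,s)$. Subtracting the same identity at $q=0$, we get
$$\psi_s(g\cdot_sq)=\rho(g)\,\psi_s(q).$$
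Since $\psi_0$ is the identity, we can fix a small $s\neq0$ for which $\psi_s$ is a local diffeomorphism at $0$. The last equation then extends from $K$ to all of $G$, as an identity of germs along $G\times\{0\}$, by writing elements of $G$ as products of interior points of $K$. Hence $q\mapsto\psi_s(q/s)$ linearizes the original action.
\hfill\qed

\end{document}
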